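# Satisfiability in Flow Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

A flow network routes a commodity from a source to its targets along edges of bounded capacity. The flow logic BFL\* of Kupferman and Vardi adds to CTL\* quantifiers over flow functions and tests on the amount of flow in a vertex. Its satisfiability problem, which asks whether some network meets a given specification, was left open, even for the linear fragment.

We prove that satisfiability is undecidable. This holds already for the linear fragments, for the flow counterpart of CTL, and for the fragment whose model checking is polynomial. We then classify the fragments obtained by restricting the polarity and position of flow quantifiers. Such a fragment is decidable exactly when it has no existential flow quantifiers, or all its flow quantifiers are existential and outermost. In the latter case the problem is 2NEXPTIME-complete. Over acyclic networks it remains 2NEXPTIME-complete for one flow quantifier, but becomes Ackermann-complete for two.

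Finally, we answer two questions on expressive power: non-integral flow quantifiers are strictly stronger than integral ones, and positive path quantification cannot be defined from the other extensions of the logic.

## 1 Introduction

Flow networks model traffic, pipelines and communication, and they underlie the standard algorithms for matching and scheduling [AMO93]. The classical question about a network is how much flow it can carry. A designer usually wants to know more: which vertices the flow must use, which it can avoid, and how the loads of different vertices are related.

Kupferman and Vardi introduced the logic BFL\* in order to express such requirements [KV19]. It has the path quantifiers and temporal operators of CTL\*, flow propositions such as $\geq 5$, and quantifiers $\mathcal E$ and $\mathcal A$ that range over flow functions. They showed that checking a formula in a given network is PSPACE-complete, and that it takes polynomial time for the conjunctive fragment CBFL\*.

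Before a network is built, the relevant question is whether the requirements can be met at all. This is the *satisfiability problem*. It also covers implication and equivalence of specifications. The usual method for branching temporal logics unwinds a model into a tree, and it fails here because unwinding changes the flows of a network. The problem is posed in [KV19, Section 9], both for BFL\* and for its linear fragment LFL. The expressive power of the extensions of BFL\* is left open there too.

We solve the satisfiability problem and answer the two specific expressiveness questions raised in [KV19]. Our results are as follows.

1. Satisfiability is undecidable for the CTL-like fragment BFL, for CBFL\*, and for the linear fragments LFL and LFL₁. Universal flow quantifiers are not needed for undecidability.
2. If all flow quantifiers are existential and outermost, satisfiability is 2NEXPTIME-complete, and NEXPTIME-complete for BFL. The algorithm decides whether a network exists by solving an integer program over vertex types.
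3. Over acyclic networks, the same fragment is as hard as reachability in Petri nets, and so is Ackermann-complete. Two flows suffice for hardness. With one flow, the problem is 2NEXPTIME-complete.
4. Neither non-integral flow quantification nor positive path quantification can be eliminated.

The following table covers all combinations of polarity and position of flow quantifiers.

| Existential flow quantifiers | Universal flow quantifiers | All networks | Acyclic networks |
|---|---|---|---|
| none | none, outermost, or anywhere | as without flows | as without flows |
| outermost | none | 2NEXPTIME-complete | Ackermann-complete |
| outermost | outermost, or anywhere | undecidable | undecidable |
| anywhere | none, outermost, or anywhere | undecidable | undecidable |

### Related work

Three lines of work are relevant: (1) temporal logics with propositional quantifiers, (2) finite-model reasoning with counting, and (3) logics whose satisfiability problem is tied to Petri nets.

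Quantified CTL is undecidable under the structure semantics, already with outermost universal quantifiers, whereas outermost existential quantifiers do not affect its satisfiability problem [Fre01, LM14]. Our first undecidability formula adapts the standard idea of forcing a grid by universally marking vertices. Flow quantifiers differ from propositional ones in two ways. A network can disable a universal flow quantifier by having zero capacities. An existential flow quantifier, on the other hand, restricts the network, because conservation is a counting constraint. Our other reductions exploit this.

Combining types with systems of linear inequalities is an established method for finite models of counting logics [LST05]. Our lower bound in Section 4.2 combines two known ideas: obtaining many uniquely named elements by counting [Tob00], and comparing exponentially long counters in CTL\* [VS85].

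Encoding a counter run as a linear order with a matching from increments to decrements goes back to work on two-variable logics [BDMSS11, CW16]. Here one flow supplies the order and another supplies the matching. We rely on the Ackermann-completeness of Petri net reachability [LS19, CO21, Ler21] and on the polynomial algorithm for continuous reachability [FH15].

## 2 The Flow Logic BFL\*

We recall the definitions of [KV19]. A *network* is a finite directed graph with a capacity in $\mathbb N=\{0,1,\dots\}$ on each edge and a set of atomic propositions on each vertex. It has a *source* $s$ with no incoming edges and a set of *targets*, distinct from $s$, with no outgoing edges. The remaining vertices are *inner*. Every vertex can reach a target. An edge is *usable* if its capacity is positive.

A *flow* $f$ assigns to each edge a natural number bounded by its capacity, so that inflow equals outflow at every inner vertex. We write $f(v)$ for the flow through $v$, and call $f(s)$ the *value* of $f$. Every flow is a sum of unit flows along simple source-to-target paths and simple cycles, and every partial sum is again a flow [AMO93]. In particular, no flow passes from the vertices that are unreachable from $s$ to the reachable ones. Deleting the unreachable vertices therefore affects no formula, and we assume that there are none.

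State formulas $\varphi$ and path formulas $\psi$ are given by

$$\varphi ::= p \mid (\geq\gamma) \mid \neg\varphi \mid \varphi\vee\varphi \mid A\psi \mid \mathcal A\varphi, \qquad \psi ::= \varphi \mid \neg\psi \mid \psi\vee\psi \mid X\psi \mid \psi U\psi .$$

Here $p$ is an atomic proposition and $\gamma\in\mathbb N$ is written in binary. Formulas are evaluated with respect to a flow $f$:

- $(\geq\gamma)$ holds in $v$ if $f(v)\geq\gamma$.
- $A$ ranges over the finite paths from the current vertex to a target. The operator $X$ is strong, so $X\psi$ fails in the last vertex of a path.
- $\mathcal A\varphi$ holds in $v$ if $\varphi$ holds in $v$ with respect to every flow.

We use the usual abbreviations $E,\mathcal E,F,G,(=\gamma),(\leq\gamma),(>\gamma)$, and write $\Diamond\varphi$ for $EX\varphi$ and $\Box\varphi$ for $\neg EX\neg\varphi$. A BFL\* formula is a state formula in which every flow proposition is in the scope of a flow quantifier. It is *satisfiable* if it holds in the source of some network.

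We need the following fragments from [KV19].

- **BFL** requires each temporal operator to be immediately preceded by a path quantifier.
- **∃BFL\*₁** consists of the formulas $\mathcal E\varphi$ with no flow quantifier in $\varphi$.
- **LFL₁** consists of the Boolean combinations of formulas $\mathcal EA\psi$ and $\mathcal AA\psi$ with no quantifier in $\psi$.
- **LFL** consists of the formulas $A\psi$ with no path quantifier in $\psi$. As in the examples of [KV19, Section 4.6], flow quantifiers in LFL may be applied to path formulas. They change the flow and keep the path.
- **CBFL\*** is the closure of the atomic propositions under Boolean connectives and under forming $\mathcal E(A\psi_1\wedge\dots\wedge A\psi_n)$. Each $\psi_j$ is $X^k\xi$ or $X^kG\xi$, where $k\geq0$ and $\xi$ is a CBFL\* formula or a lower or upper bound on the flow.

An occurrence of $\mathcal A$ is *universal* if it is under an even number of negations, and *existential* otherwise. It is *outer* if it is not in the scope of another path or flow quantifier. For $e,u\in\{\text{none},\text{outer},\text{any}\}$, let BFL\*$(e,u)$ be the fragment whose existential occurrences are restricted according to $e$ and whose universal occurrences are restricted according to $u$. Define BFL$(e,u)$ likewise.

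**Theorem 2.1.** *The satisfiability problem for* BFL\*$(e,u)$ *is as follows.*

1. *If $e=\text{none}$, it is decidable and polynomially equivalent to the problem for formulas without flows. This holds both over all networks and over acyclic ones.*
2. *If $(e,u)=(\text{outer},\text{none})$, it is 2NEXPTIME-complete over all networks and Ackermann-complete over acyclic ones.*
3. *In the other five cases it is undecidable, both over all networks and over acyclic ones.*

*The same holds for* BFL$(e,u)$, *with NEXPTIME in place of 2NEXPTIME.*

Part 3 follows from Theorem 3.2. Parts 1 and 2 are proved in Section 4.

**Example 2.2.** Suppose the targets are labeled $t$. The formula $\mathcal E((=1)\wedge AG(t\to(\geq1)))$ holds only in networks with a single target. The formula $\mathcal E((=1)\wedge EF(\geq2))$ is satisfiable, but not in an acyclic network.

Our reductions fix a list of *kinds* of vertices and a list of *allowed edges* between kinds. The corresponding *shape formula* says that each vertex has exactly one kind, that $s$ has kind $\mathit{src}$, that every edge is allowed, and that the targets are the vertices of certain designated kinds. Every edge lies on a path from $s$ to a target. Hence the shape formula can be written either with $AG$ and $\Box$, or as $A\psi$ with $\psi$ in LTL.

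## 3 Undecidability

### 3.1 Branching fragments

A *tiling instance* consists of a finite set $D$ of tiles, relations $C_h,C_v\subseteq D^2$, and tiles $t_0,t_f$. A tiling of a set of lattice points assigns tiles so that horizontally adjacent pairs are in $C_h$ and vertically adjacent pairs are in $C_v$. The instance is *solvable* if some rectangle has a tiling with $t_0$ in its lower-left corner and $t_f$ in its upper-right corner. Solvability is undecidable [BGG97, vEB97].

Add a blank tile that may follow every tile in both directions, and that may be followed only by itself. This does not change solvability. It ensures that a solution extends to a tiling of a triangle $\{(x,y)\in\mathbb N^2: x+y\leq n\}$ containing the rectangle.

The kinds are $\mathit{src}$, $\mathit{cell}$, $h$, $v$ and $d_1,\dots,d_4$, with targets of kind $d_4$. Vertices of kind $h$ or $v$ are *links*. The allowed edges are

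$$\mathit{src}\to\mathit{cell},\qquad \mathit{cell}\to h\to\mathit{cell},\qquad \mathit{cell}\to v\to\mathit{cell},\qquad \mathit{cell}\to d_1\to d_2\to d_3\to d_4 .$$

A cell reached from a cell $u$ through one $h$-link is an *$h$-child* of $u$, and *$v$-children* are defined similarly. We write $\langle h\rangle\theta$ for $\Diamond(h\wedge\Diamond\theta)$ and $[h]\theta$ for its dual, and similarly for $v$. Let $\mathit{Grid}$ be the conjunction of the shape formula and the following conditions.

- Each cell carries a tile, a residue modulo 3, and a flag $\mathit{rim}$.
- Passing to an $h$-child respects $C_h$ and adds 1 to the residue. Passing to a $v$-child respects $C_v$ and keeps the residue.
- A rim cell has no children. Every other cell has an $h$-child and a $v$-child, and all its children agree on $\mathit{rim}$.
- Some successor of $s$ has tile $t_0$ and can reach a cell with tile $t_f$.

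The formula $\mathit{Grid}$ uses only Boolean connectives, $\Box$ and $AG$. A network is *confluent* if, for every cell $u$, every $v$-child of an $h$-child of $u$ equals every $h$-child of a $v$-child of $u$.

A solvable instance yields a *triangular network*. Its cells are the points of the tiled triangle, with residue $x\bmod 3$ and with $\mathit{rim}$ on the diagonal $x+y=n$. Each pair of adjacent cells is joined through a link of its own. Every cell has an edge from $s$ and an edge to a single chain $d_1,\dots,d_4$. This network is acyclic and confluent, and it satisfies $\mathit{Grid}$.

**Lemma 3.1.** *If a confluent network satisfies $\mathit{Grid}$, then the tiling instance is solvable.*

*Proof.* Let $w$ be an $h$-child of $u$, and let $z$ be a $v$-child of $w$. Then $u$ has a $v$-child $w'$. Since $w$ is not a rim cell, neither is $w'$, so $w'$ has an $h$-child. By confluence, this child is $z$. Thus an $h$-step followed by a $v$-step can be completed to a square. The same holds with the directions exchanged.

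A path from a $t_0$-cell to a $t_f$-cell assigns cells to the points of a monotone lattice path from $(0,0)$ to some $(i,j)$. Complete squares one at a time on both sides of this path. This assigns a cell to every point of $[0,i]\times[0,j]$, so that adjacent points are in the appropriate child relation. The tiles of these cells form a solution. ∎

**Theorem 3.2.** *Satisfiability is undecidable for* BFL(outer, outer), *for* BFL(any, none), *and for* CBFL\*. *This holds both over all networks and over acyclic networks.*

*Proof.* For each fragment we give a formula that implies confluence and that holds in the triangular network with suitable capacities. By Lemma 3.1, the conjunction of this formula with $\mathit{Grid}$ is satisfiable iff the instance is solvable.

**BFL(outer, outer).** Take

$$\mathcal E\,AG\big((\mathit{cell}\to(\geq1))\wedge(\mathit{link}\to(=0))\big)\ \wedge\ \mathcal A\,AG\big(\mathit{cell}\to(\langle h\rangle\langle v\rangle(\geq1)\to[v][h](\geq1))\big).$$

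Decompose the flow given by the first conjunct. For each cell $z$ we obtain a flow in which $z$ is the only cell with positive flow. Applying the second conjunct to these flows gives confluence. Both conjuncts hold in the triangular network when all capacities are large.

**BFL(any, none).** Take the conjunction of $\mathcal E((=1)\wedge AG(d_4\to(\geq1)))$ and

$$AG\Big(\mathit{cell}\to\mathcal E\big(AG((d_4\to(\leq1))\wedge(\mathit{link}\to(=0)))\wedge[h][v](\geq1)\wedge[v][h](\geq1)\big)\Big).$$

The first conjunct forces a single target $t$. Consider a cell $u$ and the flow given for it by the second conjunct. The cells reachable from $u$ send no flow into links, so all their flow ends in $t$. Since $t$ receives at most one unit, at most one of these cells has positive flow. This gives confluence at $u$.

In the triangular network with large capacities, the first conjunct is witnessed by any unit flow. The second is witnessed at $(x,y)$ by a unit sent from $s$ directly through $(x+1,y+1)$ to the chain, or by the zero flow if this cell does not exist.

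**CBFL\*.** Take

$$\neg\mathcal E(\geq4)\ \wedge\ AG(\mathit{link}\to\neg\mathcal E(\geq1))\ \wedge\ AG(\mathit{cell}\to\mathcal E\,AXXXX(\geq1)).$$

By the first two conjuncts, cells receive flow only from $s$, and at most three cells have positive flow in any one flow. By the third, each cell $u$ has at most three grandchildren. If it has any, then none of its children is a rim cell, so all three residues occur among its grandchildren. Each residue therefore occurs exactly once, which gives confluence.

In the triangular network, give capacity 0 to the edges incident to links, capacity 3 to the edges of the chain, and capacity 1 to the others. Every path from a cell $u$ to the target has at least four edges. The vertex reached after four edges is a grandchild of $u$, or $d_2$, or $d_4$. To witness the third conjunct, send one unit through each grandchild, or through $u$ if there is none.

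It remains to write the whole formula in CBFL\*. For a formula $\theta$ with no free flow propositions, we have $AG\theta\equiv\mathcal EAG\theta$ and $\Box\theta\equiv\mathcal EAX\theta\vee\neg\mathcal EAX\,\mathbf{true}$. ∎

### 3.2 Runs as flows

The linear fragments cannot compare two branches as the formulas above do. We use flows to encode runs of machines instead. The same encoding gives the lower bound in Section 4.3.

A *token machine* is a finite automaton with an initial state $q_0$ and a final state $q_f$. Each transition *pushes* or *pops* a token of some color. A *run* is a path from $q_0$ to $q_f$, written as an alternating sequence of states and transitions. A *matching* of a run is a color-preserving bijection $\mu$ from its push positions to its pop positions, with $\mu(i)>i$ for all $i$.

For a machine $M$, take the following kinds:

- the *main* kinds, namely the states and transitions of $M$;
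- the *auxiliary* kinds $\mathit{in}$, $\mathit{out}$, and $\mathit{link}_x$ for each color $x$;
- the kind $\mathit{src}$ and the target kind $\mathit{tgt}$.

The allowed edges are $\mathit{src}\to q_0$, $q_f\to\mathit{tgt}$, and $q\to\delta\to q'$ for each transition $\delta$ from $q$ to $q'$. In addition, whenever $\delta$ pushes $x$ and $\delta'$ pops $x$, we allow

$$\mathit{src}\to\mathit{in}\to\delta\to\mathit{link}_x\to\delta'\to\mathit{out}\to\mathit{tgt}.$$

Let $\alpha_M$ be the conjunction of the shape formula and

$$\mathcal EA\big((=1)\wedge G((\mathit{main}\to(=1))\wedge(\mathit{aux}\to(=0)))\big)\ \wedge\ \mathcal EAG\big((\mathit{state}\to(=0))\wedge(\mathit{transition}\to(=1))\big).$$

The shape formula can be absorbed into the first conjunct. Thus $\alpha_M$ has two flow quantifiers, and it can be written both in LFL₁ and in BFL(outer, none).

A run with a matching $\mu$ yields a network $N_\mu$. It has a path $s,v_1,\dots,v_n,t$ that spells the run, which we call the *line*. For each push position $i$, it also has a path from $s$ through $v_i$ and $v_{\mu(i)}$ to $t$, with three auxiliary vertices of its own. All capacities are 1. The network is acyclic and satisfies $\alpha_M$.

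**Lemma 3.3.** *Suppose that a network satisfies $\alpha_M$ and has no cycle of usable edges. Then its main vertices form a path $v_1,\dots,v_n$ of usable edges that spells a run and extends by usable edges to a path from $s$ to a target. This run has a matching $\mu$ such that each push vertex $v_i$ reaches $v_{\mu(i)}$ by two usable edges through a link.*

*Proof.* The first flow has value 1 and contains no cycles, so it is a single path. This path visits all main vertices and no auxiliary ones, so it spells a run.

The second flow avoids the state vertices. It therefore decomposes into paths of the form $\mathit{src},\mathit{in},\delta,\mathit{link}_x,\delta',\mathit{out},\mathit{tgt}$, and each transition vertex lies on exactly one of them. This defines a color-preserving bijection $\mu$. If $\mu(i)<i$, the link would close a cycle of usable edges with the line. ∎

### 3.3 Linear fragments

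We reduce from Post's correspondence problem [Pos46]: given nonerasing morphisms $g_1,g_2$ with values in $\Sigma^*$, is there a nonempty word $w$ with $g_1(w)=g_2(w)$? By inserting a fresh letter $\natural$ after every letter in their images, we may assume that both map letters into $(\Sigma\natural)^+$.

We construct a machine $M$ whose colors are pairs $(\kappa,a)$ of a *class* $\kappa\in\{1,2\}$ and a letter $a$. It works in two phases.

1. It guesses a nonempty word $w$ letter by letter. For each letter $z$, it pushes the letters of $g_1(z)$ with class 1 and then those of $g_2(z)$ with class 2. The phase ends by entering a state $q_m$.
2. It guesses a word in $(\Sigma\natural)^+$. For each letter $a$ of this word, it pops $(1,a)$ and then $(2,a)$.

No transition leads from $q_m$ or the second phase back to $q_m$ or the first phase. Call a matching *ordered* if it is increasing on the push positions of each class. The instance has a solution iff some run of $M$ has an ordered matching. We write $\mathit{push}_\kappa$, $\mathit{pop}_\kappa$ and $\mathit{link}_\kappa$ for the disjunctions of the corresponding kinds of class $\kappa$.

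**Theorem 3.4.** *Satisfiability of* LFL₁ *is undecidable, both over all networks and over acyclic networks.*

*Proof.* Let

$$\mathit{cross}_\kappa=F\Big(\mathit{push}_\kappa\wedge(=1)\wedge X\big(\mathit{state}\wedge(=0)\wedge F(\mathit{link}_\kappa\wedge F(\mathit{state}\wedge(=0)\wedge X(\mathit{pop}_\kappa\wedge(=1))))\big)\Big),$$

and consider the formula

$$\alpha_M\ \wedge\ \mathcal AA\Big(\big((=0)\to G(=0)\big)\wedge\big((=1)\to\neg\mathit{cross}_1\wedge\neg\mathit{cross}_2\big)\Big).$$

Assume first that the formula has a model. Every flow of value 0 is the zero flow, so there is no cycle of usable edges and Lemma 3.3 applies. Suppose that $i<i'$ are push positions of class $\kappa$ with $\mu(i')<\mu(i)$. Consider the unit flow that follows the line except for taking the link from $v_i$ to $v_{\mu(i)}$. Consider also the path that follows the line except for taking the link from $v_{i'}$ to $v_{\mu(i')}$. With this flow, the path satisfies $\mathit{cross}_\kappa$, a contradiction. Hence $\mu$ is ordered.

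For the other direction, let $\mu$ be ordered and consider $N_\mu$. It is acyclic, so a flow of value 0 is zero and a flow of value 1 is a single path. All pushes precede all pops, so a path takes at most one link.

Suppose that $\mathit{cross}_\kappa$ holds on a path $\pi$ for a flow of value 1. The flow then leaves the line through the link at some push vertex $v_i$ of class $\kappa$. The path $\pi$ takes a link of class $\kappa$ at some $v_{i'}$ with $i'>i$. Later, $\pi$ reaches a pop vertex that the flow enters through a link. This vertex must be $v_{\mu(i)}$. Thus $\mu(i')<\mu(i)$, a contradiction. ∎

In LFL, a flow may depend on the path, so $\alpha_M$ is not available. We reverse the links, which forces every flow of positive value to traverse the whole run.

**Theorem 3.5.** *Satisfiability of* LFL *is undecidable, already without nesting of flow quantifiers.*

*Proof.* Use the same machine $M$. Drop the kinds $\mathit{in}$ and $\mathit{out}$, and let links lead from pop vertices to push vertices of the same color. The formula is $A\psi$, where $\psi$ is the conjunction of the LTL shape condition and the following, for $\kappa\in\{1,2\}$.

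- **(B1)** $\mathcal E(=1)$.
- **(B2)** $\mathcal A\big((=1)\to G((\mathit{main}\to(\geq1))\wedge(\mathit{link}\to(=0)))\big)$.
- **(B3)** $\mathcal A\big(((=0)\wedge F(\geq1))\to F(q_m\wedge(\geq1))\big)$.
- **(B4)** $G\big((\mathit{state}\wedge X\mathit{push})\to\mathcal E((=0)\wedge X(\geq1))\big)$.
- **(B5)** $G\big((\mathit{pop}\wedge X\mathit{state})\to\mathcal E((\geq1)\wedge X(=0))\big)$.
- **(B6)** $\mathcal AG\neg\Big(\mathit{pop}_\kappa\wedge(=0)\wedge X\big(\mathit{link}\wedge X\big((=0)\wedge((=0)\,U\,(\mathit{push}_\kappa\wedge(\geq1)))\big)\big)\Big)$.

Assume first that a run has an ordered matching $\mu$. Take its line and add, for each push position $i$, a link from $v_{\mu(i)}$ to $v_i$. Give all edges capacity 1. The line and all cycles share the edge that enters the $q_m$-vertex. Hence the only flows are the zero flow, the line, and the single cycles $v_i,\dots,v_{\mu(i)},\mathit{link}$. Conditions (B1)–(B5) follow.

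If (B6) fails, then a path takes a link from some $v_{\mu(i)}$ to $v_i$, of class $\kappa$, and both vertices have flow 0. The flow is then the cycle of some $i'>i$, also of class $\kappa$. But $\mu(i')>\mu(i)$, so this cycle contains $v_{\mu(i)}$, a contradiction.

For the other direction, consider a model. By (B1), some simple path of usable edges leads from $s$ to a target. By (B2), it visits all main vertices and no link. Its main vertices $v_1,\dots,v_n$ therefore spell a run.

The edges of this line are the only usable edges between main vertices. Indeed, a forward shortcut would contradict (B2). A backward edge or a loop would close a cycle with the line, and by (B3) this cycle would contain the $q_m$-vertex. The structure of $M$ allows no such edge.

Let $R$ be the set of pairs $(i,j)$ such that two usable edges lead from $v_j$ through a link to $v_i$. The relation $R$ preserves colors. Applying (B4) and (B5) to the line shows that every push position and every pop position occurs in $R$.

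Within one class, $R$ has no *inversion*, that is, no pairs $(i,j)$ and $(i',j')$ with $i<i'$ and $j'<j$. Otherwise, take the unit flow on the cycle of $(i',j')$ and the path that takes the link of $(i,j)$ once. Together they violate (B6).

Suppose that $(i,j),(i,j'')\in R$ with $j<j''$. Let $j'$ be the next pop position of the same class after $j$. Because of the letter $\natural$, its color differs from that of $j$. Hence $j<j'<j''$, and $j'$ is related to some $i'\neq i$. If $i'<i$, then $(i',j')$ forms an inversion with $(i,j)$. If $i'>i$, it forms one with $(i,j'')$. Thus $R$ is a function. By symmetry it is a bijection, and so it is an ordered matching. ∎

**Remark 3.6.** Model checking is decidable, so the satisfiable formulas are recursively enumerable. By the theorems above, the valid formulas are not. Consequently, BFL\* has no sound and complete effective proof system, and there is no computable bound on the size of a smallest model.

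## 4 Decidable Fragments

### 4.1 Universal flow quantification

**Proposition 4.1.** *Let $\varphi$ be a* BFL\*(none, any) *formula. Obtain $\varphi_0$ by deleting the flow quantifiers and evaluating each flow proposition at 0. Then $\varphi$ is satisfiable iff $\varphi_0$ is, both over all networks and over acyclic networks.*

*Proof.* Every occurrence of $\mathcal A$ is positive. Instantiating each of them by the zero flow shows that $\varphi$ implies $\varphi_0$. Conversely, take a model of $\varphi_0$ and set all its capacities to 0. The zero flow is now the only flow, so $\varphi$ holds. ∎

A formula $\varphi_0$ without flows is equivalent to $\mathcal E\varphi_0$. Its satisfiability is therefore decidable by Theorems 4.3 and 4.5 below.

### 4.2 Existential flow quantification

After guessing which disjuncts hold, a BFL\*(outer, none) formula becomes a conjunction $\mathcal E\varphi_1\wedge\dots\wedge\mathcal E\varphi_m$ with no flow quantifier in any $\varphi_i$. Let $K$ bound its constants.

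A *letter* consists of a set of atomic propositions and of $m$ *values* in $\{0,\dots,K,\infty\}$, where $\infty$ stands for any number above $K$. Reading the flow propositions of $\varphi_i$ from the $i$-th value turns $\Phi=\bigwedge_i\varphi_i$ into a CTL\* formula over letters.

A *lettered graph* is a network without capacities that has a letter on each vertex. It is *realizable* if there are flows $f_1,\dots,f_m$, with no capacity bounds, that agree with the values in the letters. Capacities can be chosen after the flows. Hence the conjunction is satisfiable iff $\Phi$ holds in some realizable lettered graph.

We summarize a vertex by a type. A *label* $\ell$ consists of a letter, an indication of source, inner or target, and a set of state subformulas of $\Phi$. For a subformula $A\psi$, let $\mathrm{sub}(\psi)$ be the set of subformulas of $\psi$, with maximal state subformulas treated as atoms. The *$\psi$-profile* of a path is the set of members of $\mathrm{sub}(\psi)$ that it satisfies.

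By the expansion law for $U$, the profile of a path is a function $\delta_\psi(\ell,P)$ of the label $\ell$ of its first vertex and the profile $P$ of the rest of the path. For a path with one vertex, we take $P=\emptyset$.

A *type* $\tau$ consists of a label $\ell$ and, for each subformula $A\psi$, a nonempty set $\Pi_\psi(\tau)$ of profiles. We require the following.

- The formulas in $\ell$ respect the letter and the Boolean connectives.
- $A\psi\in\ell$ iff every profile in $\Pi_\psi(\tau)$ contains $\psi$.
- If $\ell$ indicates a target, then $\Pi_\psi(\tau)=\{\delta_\psi(\ell,\emptyset)\}$.

Each vertex of a lettered graph has a *true type*, given by the formulas it satisfies and the profiles of its paths to targets. The set $\Theta$ of all types has doubly exponential size. For BFL it has exponential size, because each $\mathrm{sub}(\psi)$ has bounded size.

A nonempty set $R$ of non-source types *supports* a non-target type $\tau$ with label $\ell$ if, for all $\psi$,

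$$\Pi_\psi(\tau)=\{\delta_\psi(\ell,P):\ \tau'\in R,\ P\in\Pi_\psi(\tau')\}.$$

The true types of the successors of a non-target vertex support its true type. A union of sets that support $\tau$ supports $\tau$. So does any set that lies between two sets that support $\tau$.

**Lemma 4.2.** *Assign types to the vertices of a lettered graph, respecting letters, the source and the targets. The assigned types are the true ones in each of the following cases.*

1. *The graph is the quotient of another lettered graph by its true types, and each vertex is assigned the type it represents.*
2. *The graph is acyclic, and the type of each non-target vertex is supported by the set of types of its successors.*

*Proof.* We first show that $\Pi_\psi$ of a vertex is the set of results of running $\delta_\psi$ backwards along the assigned labels of its paths to targets.

In case 2, this follows by induction along a topological order. In case 1, every element of $\Pi_\psi$ is obtained, because paths project to the quotient. Nothing else is obtained, by induction on the length of a path. Indeed, each edge $(\tau,\tau')$ of the quotient comes from an original edge, so $\delta_\psi(\ell,P)\in\Pi_\psi(\tau)$ for all $P\in\Pi_\psi(\tau')$, where $\ell$ is the label of $\tau$.

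Now proceed by induction on state subformulas. If the labels are correct for the state subformulas of $\psi$, then the computed profiles are the true ones. Hence the labels are correct for $A\psi$. ∎

**Theorem 4.3.** *Satisfiability is 2NEXPTIME-complete for* BFL\*(outer, none) *and NEXPTIME-complete for* BFL(outer, none). *Hardness holds already for formulas with one flow quantifier, and also over acyclic networks.*

*Proof.* We start with the upper bound. Guess a lettered graph $Q$ with at most $|\Theta|$ vertices, and check that it satisfies $\Phi$. This takes time polynomial in $|Q|$ and exponential in $|\Phi|$.

Then check that the following system has a solution in $\mathbb N$. It has unknowns $n_q$ and $y^i_q$ for each vertex $q$, and $x^i_e$ for each edge $e$, where $1\leq i\leq m$.

- $n_q\geq1$ for all $q$, and $n_q=1$ for the source.
- Unless $q$ is the source, $y^i_q$ is the sum of $x^i_e$ over the edges entering $q$.
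- Unless $q$ is a target, $y^i_q$ is the sum of $x^i_e$ over the edges leaving $q$.
- If the $i$-th value of $q$ is $a\leq K$, then $y^i_q=a\,n_q$. If it is $\infty$, then $y^i_q\geq(K+1)n_q$.

Integer programming is in NP [Pap81], so the algorithm runs within the stated bounds.

If the formula has a model, take $Q$ to be its quotient by true types. By Lemma 4.2, $Q$ satisfies $\Phi$. Counting the vertices of each type, and summing the flows between types, gives a solution of the system.

Conversely, suppose that the algorithm accepts. Replace each $q$ by $n_q$ copies. For each edge $(q,q')$, join every copy of $q$ to every copy of $q'$. Each copy is bisimilar to its original, so $\Phi$ holds.

To realize the $i$-th values, split $y^i_q$ among the copies of $q$ into amounts that agree with the letter of $q$. Regard each $x^i_e$ as that many separate units. Distribute the units leaving $q$ among its copies according to the chosen amounts, and do the same for the units entering $q$. Each unit now has a tail and a head, and these are joined by an edge. This defines the required flow.

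We turn to the lower bound. Given tiles, a tile $t_0$, and $n$ in unary, consider the problem of tiling the $W\times W$ square with $t_0$ at the origin. It is NEXPTIME-complete for $W=2^n$ and 2NEXPTIME-complete for $W=2^{2^n}$ [BGG97].

Let $L=2^n$ and $W=2^L$. The point $(x,y)$ has the *address* $x+Wy$, which has $2L$ bits, numbered from the least significant. We use the flow to ensure that each address occurs exactly once.

The kinds are $\mathit{src}$, $\mathit{bit}$, $\mathit{link}$, and the target kinds $\mathit{tap}$ and $\mathit{end}$. A bit vertex carries:

- a position $p<2L$, written with propositions $c_0,\dots,c_n$;
- an address bit $b$ and carry bits $k_h,k_v$;
- a tile and two flags, $\mathit{init}$ and $\mathit{eol}$.

We write $\mathit{last}$ for "a bit vertex at position $2L-1$". A *block* is a path of bit vertices with positions $0,\dots,2L-1$. Its address bits form its address. The formula is $\mathcal E\varphi$, where $\varphi$ states the following.

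**(L1)** The successors of $s$ are bit vertices at position 0 with flag $\mathit{init}$. This flag implies $\neg b$ and tile $t_0$. Every bit vertex has a tap successor, and all its tap successors copy its position and address bit. The other successors of a bit vertex at position $p<2L-1$ are bit vertices at position $p+1$, with the same tile and flags.

**(L2)** The bits $k_h$ and $k_v$ are the carries that enter a position when $1$ and $W$, respectively, are added to the address. Thus $k_h=1$ at position 0, while $k_v=0$ below position $L$ and $k_v=1$ at position $L$. Each subsequent carry is the conjunction of the previous carry and the previous address bit. For $d\in\{h,v\}$, the bits $b_d=b\oplus k_d$ spell the sum, which overflows iff $k_d\wedge b$ holds in the last vertex. The flag $\mathit{eol}$ equals $k_h$ at position $L$, so it says that $x=W-1$.

**(L3)** A last vertex has bit successors only if adding 1 does not overflow, and end successors only if it does. It has a link successor iff adding $W$ does not overflow. The bit successors of last vertices, and all successors of links, are bit vertices at position 0. Tiles respect $C_v$ across a link. They respect $C_h$ across an edge from a last vertex to a bit vertex, unless $\mathit{eol}$ holds in the last vertex.

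**(L4)** Let $\mathit{stay}=F\,\mathit{tap}\wedge G(\mathit{last}\to X\,\mathit{tap})$, and let

$$\mathit{next}_h=(\neg\mathit{last})\,U\,(\mathit{last}\wedge X(\mathit{bit}\wedge\mathit{stay})),\qquad \mathit{next}_v=(\neg\mathit{last})\,U\,(\mathit{last}\wedge X(\mathit{link}\wedge\mathit{stay})).$$

Every bit vertex satisfies, for $d\in\{h,v\}$,

$$A\Big(\big(\mathit{next}_d\wedge\textstyle\bigwedge_j(c_j\leftrightarrow F(\mathit{tap}\wedge c_j))\big)\to\big(b_d\leftrightarrow F(\mathit{tap}\wedge b)\big)\Big).$$

**(L5)** The source and all bit vertices have flow 1. All links and taps have flow 0.

The formula has polynomial size. Condition (L4) compares each bit $b_d$ with the address bit at the same position of a following block. Hence a block that directly follows a block with address $a$ has address $a+1$, and a block that follows it through a link has address $a+W$.

Consider a model. By (L5), the flow consists of one path and some disjoint cycles, which together cover all bit vertices. Each of them is a sequence of blocks whose addresses increase by 1 without overflow. So there are no cycles. By (L1) and (L3), the path lists the addresses $0,\dots,W^2-1$ in order. A link that leaves block $a$ enters the first vertex of some block on this path, and by (L4) this is block $a+W$. The tiles of the blocks therefore form a tiling.

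Conversely, a tiling yields an acyclic model. Write the blocks in order, followed by an end vertex, and add the taps and links.

For BFL, take $W=2^n$ and replace each block by a single vertex that carries all $2n$ address bits. Taps are not needed. The two additions are expressed bit by bit with $\Box$ and $\Box\Box$, and the argument is unchanged. ∎

### 4.3 Acyclic networks

The construction in the upper bound of Theorem 4.3 may create cycles. Forbidding them changes the complexity sharply.

A *vector addition system with states* (VASS) is a finite automaton with counters over $\mathbb N$ that can be incremented and decremented, but not tested for zero. Reachability from a given state with all counters zero to a given state with all counters zero is Ackermann-complete [LS19, CO21, Ler21]. The class Ackermann is closed under primitive recursive reductions [Sch16].

**Theorem 4.4.** *Over acyclic networks, satisfiability is Ackermann-complete for* BFL\*(outer, none) *and for* BFL(outer, none). *Hardness holds already for formulas with two flow quantifiers.*

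*Proof.* For the upper bound, we describe a VASS that creates the vertices of a lettered graph in reverse topological order. Its state stores the set $S$ of types created so far. It has a counter $(i,\tau)$ for each $1\leq i\leq m$ and each type $\tau$. A token in this counter stands for a unit of the $i$-th flow that some existing vertex of type $\tau$ still has to receive.

A *step* creates a vertex of some type $\tau$. Unless $\tau$ is a target type, it chooses a set $R\subseteq S$ that supports $\tau$. For each $i$, let $a$ be the $i$-th value of $\tau$, with $a=K+1$ if this value is $\infty$. The step updates the counters as follows.

- **Target.** Add $a$ tokens to $(i,\tau)$. If the value is $\infty$, add any number of further tokens.
- **Inner vertex.** Remove $a$ tokens in total from the counters $(i,\tau')$ with $\tau'\in R$. If the value is $\infty$, then move any number of tokens to $(i,\tau)$ from counters $(i,\tau')$ with $\tau'\in R\setminus\{\tau\}$. Finally, add $a$ tokens to $(i,\tau)$.
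- **Source.** Remove $a$ tokens in total from the counters $(i,\tau')$ with $\tau'\in R$. If the value is $\infty$, remove any number of further tokens from them.

A source step requires $\Phi$ to be in the label of $\tau$, and it leads to the final state. We claim that the formula has an acyclic model iff the final state is reachable with all counters zero.

Given such a run, join each new vertex to all earlier vertices whose types are in $R$. By Lemma 4.2, the resulting graph satisfies $\Phi$. Let each token be owned by the vertex whose step put it in its current counter. When the step of $u$ removes a token owned by $w$, send one unit along $(u,w)$. Here $w$ is earlier than $u$, since a step never removes tokens that it has added. No tokens remain at the end, so these flows satisfy conservation and agree with the letters.

Conversely, process an acyclic model in reverse topological order. Let $R$ be the set of true types of the successors of the current vertex, and remove a token for each unit that the vertex sends. The only operation that the VASS lacks is moving a token from $(i,\tau)$ to $(i,\tau)$, for a unit beyond the first $K+1$. This has no effect on the counters and can be omitted.

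The VASS is computable in elementary time, which gives the upper bound.

For the lower bound, split the transitions of a VASS so that each changes one counter by 1. A transition that changes nothing becomes an increment followed by a decrement. View the result as a token machine $M$, with one color for each counter. A run keeps all counters nonnegative and ends with all of them zero iff it has a matching. By Lemma 3.3 and the construction of $N_\mu$, such a run exists iff $\alpha_M$ has an acyclic model. ∎

The second flow is essential. A single flow is either bounded or can be scaled, and both cases are much easier. For the second case we use the *continuous* semantics of Petri nets, in which a transition may fire by any nonnegative amount that the marking permits. Reachability in this semantics is decidable in polynomial time [FH15].

**Theorem 4.5.** *Over acyclic networks, satisfiability of* ∃BFL\*₁ *is 2NEXPTIME-complete.*

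*Proof.* Hardness is part of Theorem 4.3. For the upper bound we have $m=1$, and we distinguish two cases according to the value of the flow.

**The value is at most $K$.** In the VASS above, the counters then sum to at most $K$, and no vertex has value $\infty$. There are at most $(|\Theta|+1)^K$ such counter vectors, and $S$ grows at most $|\Theta|$ times. A shortest run therefore has doubly exponentially many steps, and we can guess it.

**The value exceeds $K$.** A vertex with flow above $K$ can be split into copies with flows in $[K+1,2K+1]$, each joined to all copies of its predecessors and successors. This preserves types and acyclicity. We split the source too, temporarily allowing several sources of the same type.

Guess a set of types that contains exactly one source type $\sigma$, where $\sigma$ has value $\infty$ and has $\Phi$ in its label. For each non-target type $\tau$ in this set, guess subsets $W_\tau\subseteq R_\tau$ of it that both support $\tau$.

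Construct a Petri net with places $c_\tau$ and $e_\tau$ for each guessed type. Call $a$ *admissible* for $\tau$ if it is the value of $\tau$, or if this value is $\infty$ and $K<a\leq2K+1$. For each $\tau$, each admissible $a$, and each multiset of $a$ types from $R_\tau$, there is a transition that does the following.

- It consumes a token from $c_{\tau'}$ for each member $\tau'$ of the multiset.
- It consumes and returns a token from $e_{\tau'}$ for each $\tau'\in W_\tau$.
- It produces $a$ tokens in $c_\tau$ and one token in $e_\tau$.

For a target type, the first two items are omitted. For $\sigma$, no tokens are produced in $c_\sigma$. Additional transitions delete tokens from $e_\tau$ for $\tau\neq\sigma$. The net has doubly exponential size.

We claim that a model with a flow of value above $K$ exists iff, for some guess and some $k\geq1$, the empty marking can reach the marking with $k$ tokens in $e_\sigma$ and no other tokens.

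Given a split model, process it in reverse topological order. Let $W_\tau$ be the set of successor types of the first vertex of type $\tau$, and let $R_\tau$ be the union of the sets of successor types of all such vertices. Fire one transition for each vertex, and then delete the unwanted $e$-tokens.

Given a firing sequence, create a vertex for each firing other than a deletion. Join a non-target vertex of type $\tau$ to all earlier vertices with types in $R_\tau$, and finally merge the sources. The successor types of each such vertex lie between $W_\tau$ and $R_\tau$, so Lemma 4.2 applies. The $c$-tokens define the flow as in Theorem 4.4. This proves the claim.

Dividing a firing sequence by $k$ gives a continuous one that ends with a single token in $e_\sigma$. Conversely, the amounts in such a continuous sequence can be chosen rational, because for a fixed sequence of transitions they satisfy a rational linear system. Multiplying by a common denominator gives an ordinary firing sequence. The condition in the claim is thus an instance of continuous reachability, and it can be checked in doubly exponential time. ∎

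## 5 Expressive Power

The extensions of BFL\* in [KV19] are quantification over non-integral flows, over maximal flows, over positive paths, and over flow values, as well as past operators. The remark that closes Section 4 of that paper raises the possibility that non-integral flow quantifiers can be eliminated, and that positive path quantification can be expressed by quantification over flow values. We show that neither is the case.

### 5.1 Non-integral flow quantification

The quantifier $\mathcal E^{\mathbb R}$ ranges over flows with nonnegative real values. With such flows, $(>\gamma)$ is a separate flow proposition.

**Theorem 5.1.** *Every* BFL\* *formula is equivalent to one that uses only non-integral flow quantifiers. On the other hand, some formula with a single $\mathcal E^{\mathbb R}$ has no equivalent in* BFL\* *with all the other extensions, already over acyclic networks with unit capacities.*

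*Proof.* Let $K$ bound the constants in $\varphi$. Then

$$\mathcal E\varphi\ \equiv\ \mathcal E^{\mathbb R}\big(\varphi\wedge AG((=0)\vee\dots\vee(=K)\vee(\geq K+1))\big).$$

Indeed, a real flow that witnesses the right side places each reachable vertex in one of the intervals $[0,0],\dots,[K,K],[K+1,\infty)$. By the integrality theorem for flows with integral lower and upper bounds [AMO93], some integral flow meets the same intervals. This flow also satisfies $\varphi$.

For the second claim, let $N_n$ have the edges $s\to r$, $r\to u_i$ and $u_i\to t$ for $1\leq i\leq n$, and $u_i\to u_{i+1}$ for $i<n$. All capacities are 1. Label every $u_i$ by $p$, label $u_1$ also by $\mathit{first}$, and label $u_n$ also by $\mathit{last}$. Consider the formula

$$\mathcal E^{\mathbb R}AG\Big((\mathit{first}\to(>0))\wedge(\mathit{last}\to(=0))\wedge\big((p\wedge(>0))\to\Box(p\to(=0))\big)\wedge\big((p\wedge(=0))\to\Box(p\to(>0))\big)\Big).$$

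It holds in $N_n$ iff $n$ is even. For even $n$, a witness sends $1/n$ units directly through each $u_i$ with $i$ odd.

An integral flow in $N_n$ is either zero or a unit along a path $s,r,u_i,\dots,u_j,t$. Vertices, paths and integral flows are thus described by boundedly many indices in $\{1,\dots,n\}$. The following are all first-order definable from these indices and their order: the order of vertices on a path, the flow in a vertex, positivity of a path, and maximality of a flow. By induction, each formula without non-integral quantifiers translates to a first-order formula over $(\{1,\dots,n\},<)$ that does not depend on $n$.

This includes quantification over flow values. On $N_n$, each instance of a flow proposition is equivalent to $\mathbf{true}$, $\mathbf{false}$ or $(\geq1)$. So all instances of a subformula have translations with the same free variables and a common bound on their quantifier rank. Up to equivalence there are only finitely many such formulas, and the conjunction of all instances is first-order.

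The parity of a finite linear order is not first-order definable [Lib04], which completes the proof. ∎

### 5.2 Positive path quantification

The quantifier $E^+$ ranges over the paths to a target all of whose edges carry positive flow.

**Proposition 5.2.** *The formula $\mathcal EE^+F(b\wedge Xd)$ has no equivalent in* BFL\* *with all the other extensions.*

*Proof.* Take the edges $s\to a\to t$ with capacity 1, and all six edges between distinct vertices of $\{a,b,d\}$. Label each vertex by its name. In $N$, the cycle $a\to b\to d\to a$ has capacity 1 and the reverse cycle has capacity 0. In $N'$, the two cycles exchange their capacities. The formula holds in $N$ and fails in $N'$.

In both networks, a flow consists of some amount on $s\to a\to t$ and some amount on the usable cycle. The two networks therefore have the same labeled graph and the same vectors $(f(v))_v$ of flows in vertices, whether flows are integral, real or maximal. A formula without positive path quantifiers depends on nothing else. ∎

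## 6 Discussion

We showed that satisfiability of flow logic is undecidable, and determined which combinations of polarity and position of flow quantifiers restore decidability. In the existential fragment, the algorithms also produce a network, together with flows that witness the specification. Implication between existential specifications is nevertheless undecidable: the formula in Theorem 3.4 is a conjunction of an existential formula and the negation of another.

Some questions remain. Theorem 3.5 uses cycles, and we do not know whether LFL is decidable over acyclic networks. Proposition 4.1 and the CBFL\* case of Theorem 3.2 use edges of capacity 0, which the definition of [KV19] permits. It would be useful to classify these two fragments when all capacities are positive.

Finally, we have not studied succinctness. The simulation in Theorem 5.1 is exponential when constants are written in binary, and we do not know whether this is necessary.
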